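# A single pair of ideal and undamped Weyl excitations induced by $p$-orbital interactions in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive interactions among $p$-orbital bosons can break time-reversal symmetry and create Weyl points in the Bogoliubov spectrum. The existing scheme yields eight such points, which overlap in energy with other bulk modes. We show that displacing one sublattice by half a layer gives a single pair, the smallest number a lattice allows. The pair is ideal: no other bulk excitation has its energy. It arises from gapped, topologically trivial single-particle bands, and it can be obtained at any interaction strength. For strong interaction the pair joins the two lowest excitation bands, and energy and momentum conservation forbid its decay into any number of quasiparticles. We derive these properties analytically within Bogoliubov theory, over the whole Brillouin zone and in explicit parameter windows. Surface arcs follow, with no bulk background at their energy.

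## I. Introduction

Weyl points are linear crossings of two bands in three dimensions that act as monopoles of Berry curvature [1]. Their charges add up to zero on a lattice [2], so the simplest Weyl spectrum has two of them. Such a pair is called ideal when both points have the same energy and no other bulk state has that energy. Probes tuned to this energy then see only the cones and their surface arcs.

An ideal Weyl band has been realized for ultracold atoms with spin-orbit coupling [3]. For fermions, a recent proposal obtains superfluids with two nodes from trivial bands through interactions [4]. For bosons, Weyl points have been studied in magnon spectra [5] and in condensates whose single-particle bands already contain them [6].

The $p$-orbital interaction offers another route, because it favors $p_x\pm ip_y$ order [7] and thereby produces topological excitations in two dimensions [8,9]. Luo, Huang, and Xu [10] extended this mechanism to a cubic lattice and found eight interaction-induced Weyl points. Their work is our starting point. Those points are not ideal. For the parameters of their Fig. 2, the second band rises from $2.7t_x$ to $6.1t_x$ along the nodal axis and also passes through both node energies, about $4.0t_x$ and $4.6t_x$, away from the nodes.

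Bosonic nodes face a second difficulty. They lie at finite energy above a gapless phonon, so they can decay even at zero temperature. Such damping is a known obstacle for topological magnons [11]. Tsuchiya and Griffin showed that strong interaction closes the decay channels of a single-band lattice superfluid [12]. We know of no corresponding result for Weyl excitations of a superfluid.

In this paper, we remove both difficulties while keeping the orbitals and the interaction of Ref. [10]. Section II introduces the lattice. Section III determines the ground state and gives the conditions for a single ideal pair and for the absence of decay. Section IV derives the charges and the surface arcs. Section V treats general tunnelings and the experimental requirements, and Sec. VI concludes. The appendices contain the longer proofs.

## II. Theoretical model

We take a tetragonal lattice and set its lattice constants to one. The A sites lie at integer points and carry $p_x$ and $p_y$ orbitals. The B sites lie at the body centers and carry a $p_z$ orbital. In Ref. [10] the B sites lie in the A planes instead, and the in-plane axes are rotated by $45^\circ$ from ours. The tunneling Hamiltonian is

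$$
\begin{aligned}
\hat H_0={}&\sum_{\mathbf r\in A,\alpha}\hat p^\dagger_{\alpha,\mathbf r}\Big(t_1\hat p_{\alpha,\mathbf r+\mathbf e_\alpha}+t_2\hat p_{\alpha,\mathbf r+\mathbf e_{\bar\alpha}}-t_x\hat p_{\alpha,\mathbf r+\mathbf e_z}+t_{xz}\sum_{\mathbf n}n_\alpha n_z\,\hat p_{z,\mathbf r+\mathbf n/2}\Big)\\
&+\sum_{\mathbf r\in B}\hat p^\dagger_{z,\mathbf r}\Big(t_z\hat p_{z,\mathbf r+\mathbf e_z}-t_3\sum_\alpha\hat p_{z,\mathbf r+\mathbf e_\alpha}\Big)+\text{h.c.}
\end{aligned}\tag{1}
$$

Here $\alpha=x,y$, the other in-plane direction is $\bar\alpha$, and $\mathbf n\in\{\pm1\}^3$. The six tunnelings are arbitrary positive numbers. We add on-site energies that place the bottoms of the uncoupled A and B bands at $0$ and $\delta$. With $s_j=\sin(k_j/2)$ and $c_j=\cos(k_j/2)$,

$$
\mathcal H_0(\mathbf k)=\begin{pmatrix}\xi_x&0&w_x\\0&\xi_y&w_y\\w_x&w_y&\epsilon\end{pmatrix},\qquad
\begin{aligned}
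\xi_{x,y}&=4t_1c_{x,y}^2+4t_2c_{y,x}^2+4t_xs_z^2,\\
\epsilon&=\delta+4t_3(s_x^2+s_y^2)+4t_zc_z^2,\\
\mathbf w&=-8t_{xz}s_z\,(s_xc_y,\;c_xs_y).
\end{aligned}\tag{2}
$$

The A bands have their minimum at $\mathbf M=(\pi,\pi,0)$, as in the optical lattice of Ref. [10]. Their maximum $W=4(t_1+t_2+t_x)$ is at $\mathbf Z=(0,0,\pi)$, where the B band has its minimum.

We will always have $\delta>W$. By eigenvalue interlacing, two single-particle bands then lie at or below $W$ and the third at or above $\delta$. This gap stays open as $t_{xz}\to0$, so it is trivial. Since $\mathcal H_0$ is real, it has no Weyl points.

The displacement of the B sites is essential. With coplanar sites, $\mathbf w$ vanishes on the whole plane $k_z=\pi$, and isolated Weyl points between two bands come in multiples of four (Appendix D). In Eq. (2), $\mathbf w$ vanishes near $\mathbf Z$ only on the axis. A band inversion at $\mathbf Z$ can then create one pair, as in the standard two-band electronic model [13].

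The on-site interaction is [7,10]

$$
\hat H_I=\frac{U_x}{2}\sum_{\mathbf r\in A}:\!\hat n_{\mathbf r}^2-\tfrac13\hat L_{z,\mathbf r}^2\!:+\frac{U_z}{2}\sum_{\mathbf r\in B}:\!\hat n_{\mathbf r}^2\!:,\tag{3}
$$

with $U_x,U_z>0$ and $\hat L_z=-i(\hat p_x^\dagger\hat p_y-\hat p_y^\dagger\hat p_x)$. For $\rho$ atoms per cell we define

$$
g=\tfrac23U_x\rho,\qquad \Delta=\delta-g,\qquad b(\mathbf k)=\epsilon(\mathbf k)-g\ge\Delta .
$$

## III. Bogoliubov excitations

We first minimize the mean-field energy over all configurations, in a periodic box that admits the momentum $\mathbf M$.

**Result 1.** *If $\Delta>16t_{xz}^2/t_x$, the only minimizers, up to a global phase, are $\sqrt\rho\,e^{i\mathbf M\cdot\mathbf r}(1,\pm i,0)^{\mathrm T}/\sqrt2$.*

To see this, let $P_A$ and $P_B$ project onto the two sublattices and put $\mathcal A=\mathcal H_0-gP_B$. Up to a constant, the energy at fixed particle number is

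$$
\langle\psi|\mathcal A|\psi\rangle+\sum_{A}\Big[\frac{U_x}{3}(n-\rho)^2+\frac{U_x}{6}(n^2-L_z^2)\Big]+\sum_B\frac{U_z}{2}n^2 .\tag{4}
$$

Write $w=|\mathbf w|$. Equation (2) gives

$$
w^2\le64t_{xz}^2s_z^2\le(16t_{xz}^2/t_x)\,\xi_{x,y}<b\,\xi_{x,y}\qquad(\mathbf k\ne\mathbf M).\tag{5}
$$

Hence $\mathcal A\ge0$, and its kernel consists of the two A orbitals at $\mathbf M$. Since $|L_z|\le n$, every term in Eq. (4) is nonnegative. All of them vanish exactly for the stated configurations.

We choose the state $\boldsymbol\varphi=(1,i,0)^{\mathrm T}/\sqrt2$, denoted $p_+$, and write $p_-$ for $\boldsymbol\varphi^*$. The chemical potential is $g$, and the Bogoliubov–de Gennes (BdG) matrix is

$$
\mathcal H_{\rm BdG}=\begin{pmatrix}h&g\boldsymbol\varphi\boldsymbol\varphi^{\mathrm T}\\ g\boldsymbol\varphi^*\boldsymbol\varphi^\dagger&h\end{pmatrix},\qquad h=\mathcal A+gP_A .\tag{6}
$$

It is positive definite for $\mathbf k\neq\mathbf M$. The bands $E_1\le E_2\le E_3$ are the positive eigenvalues of $\tau_z\mathcal H_{\rm BdG}$, where $\tau_z=\sigma_z\otimes1_{3\times3}$.

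On the two fourfold axes we have $\mathbf w=0$ and $\xi_x=\xi_y=\xi$. As in Ref. [10], the $p_+$, $p_-$, and $p_z$ branches there are

$$
\Omega(\xi)\equiv\sqrt{\xi(\xi+2g)},\qquad \xi+g,\qquad b .\tag{7}
$$

Along $k_x=k_y=0$, put $\zeta=c_z^2$. Then $\xi=W-4t_x\zeta$ falls with $\zeta$ while $b=\Delta+4t_z\zeta$ rises, so $b$ meets each of the other branches at most once. We label a crossing by its position $\zeta_*$, and set $\xi_*=W-4t_x\zeta_*$. It occurs at $\pm\mathbf k_*=(0,0,\pm k_*)$, with $k_*=2\arccos\sqrt{\zeta_*}$, when

$$
\delta=g+E_*-4t_z\zeta_* .\tag{8}
$$

The crossing energy $E_*$ is either $\xi_*+g$ or $\Omega(\xi_*)$. In both cases an interval of $\zeta_*$ corresponds to an interval of the offset $\delta$.

The main task is to control the spectrum away from the axis. We define

$$
\nu=\min\Big\{\frac{t_1}{t_x},\frac{t_2}{t_x},\frac{t_3}{t_z}\Big\},\qquad
\chi=\max_{j=1,2}\Big|\frac{t_j}{t_x}-\frac{t_3}{t_z}\Big|,\qquad
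\zeta_0=\min\Big\{\frac12,\ \nu,\ \frac{\nu\,t_{xz}^2}{3t_xt_z\chi^2}\Big\},\tag{9}
$$

where the last entry is omitted if $\chi=0$.

**Result 2 (ideal pair at any interaction strength).** *Let $g>0$, $16t_{xz}^2\le t_xW$, and $E_*=\xi_*+g$. Choose $\delta$ by Eq. (8) with*

$$
0<\zeta_*<\min\Big\{\zeta_0,\ \frac{g^2}{32t_x(W+g)},\ \frac{g}{4(t_x+t_z)}\Big\}.\tag{10}
$$

*Then Result 1 applies, and $E_2(\mathbf k)<E_*<E_3(\mathbf k)$ for every $\mathbf k\ne\pm\mathbf k_*$.*

This pair is ideal. However, it lies above $E_1(\mathbf k_*)$, and hence above the lower edge of the two-quasiparticle continuum. To lie outside that continuum from below, a node must belong to the lowest band.

For that case we measure momenta from the condensate, $\mathbf q=\mathbf k-\mathbf M$, and define

$$
E_0=\sqrt{2gW},\qquad \bar t=\min\{t_x,\tfrac12(t_1+t_2)\},\qquad
\bar\xi\equiv\tfrac12(\xi_x+\xi_y)=W\sin^2\theta(\mathbf q).\tag{11}
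$$

The angle $\theta\in[0,\pi/2]$ is of order $|\mathbf q|$ at small $\mathbf q$.

**Result 3 (ideal and undamped pair).** *Let $g\ge8W$, $E_0\ge160\,t_{xz}^2/\bar t$, and $E_*=\Omega(\xi_*)$. Choose $\delta$ by Eq. (8) with*

$$
0<\zeta_*<\min\Big\{\zeta_0,\ \frac{W}{64t_x},\ \frac{g\,t_x}{128t_z^2}\Big\}.\tag{12}
$$

*Then Result 1 applies, and the following hold.*

*(i) $E_1(\mathbf k)<E_*<E_2(\mathbf k)$ for every $\mathbf k\ne\pm\mathbf k_*$.*

*(ii) Take any two or more quasiparticles, from any bands, with total energy $E_{\rm tot}<1.05E_0$ and total quasimomentum $\pm\mathbf q_*+\mathbf p$ modulo the reciprocal lattice. The energy $S$ carried by all except the most energetic one satisfies*

$$
S\le60\,[\,E_{\rm tot}-E_*+E_0\,\theta(\mathbf p)\,].\tag{13}
$$

A quasiparticle at a node has $\mathbf p=0$ and energy $E_*<1.05E_0$. Equation (13) gives $S=0$ for its decay products, so no Beliaev process or multiparticle decay conserves both energy and momentum. A quasiparticle at a small distance $|\mathbf p|$ from a node can emit only phonons of total energy $O(|\mathbf p|)$.

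Result 3 covers every choice of the six tunnelings once $g$ is large enough. A lower bound on $g$ is unavoidable: property (i) requires $E_*<E_2(\mathbf M)\le g$, and hence $g>(1+\sqrt2)\xi_*$.

As an example, take $t_x=1$, $t_z=2$, and $t_{xz}=1/2$ as in Ref. [10], together with $t_1=4/3$, $t_2=2/3$, and $t_3=2$. Then $W=12$ and $\zeta_0=1/4$.

- For $g=12$, Result 2 holds for $33.75<\delta<36$.
- For $g=96$, Result 3 holds for $142.4<\delta<145.4$. Here the two nodes are the only band touchings in the entire spectrum (Appendix A).

In both windows the nodes move apart by up to about $28\%$ of the Brillouin zone.

## IV. Topology and edge states

The degenerate modes at a node are known exactly. For Result 3 they are

$$
\psi_1=(u\boldsymbol\varphi,\,-\sqrt{u^2-1}\,\boldsymbol\varphi^*),\qquad u^2=\frac{\xi_*+g+E_*}{2E_*},
$$

and the pure $p_z$ particle mode $\psi_2$. For Result 2, $\psi_1=(\boldsymbol\varphi^*,0)$ and we set $u=1$. The matrix elements $\psi_i^\dagger\mathcal H_{\rm BdG}\psi_j$, to first order in $(k_x,k_y,\kappa)=\mathbf k-\mathbf k_*$, give

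$$
\mathcal H_W=E_*+\begin{pmatrix}v_1\kappa&-v_\perp(k_x\mp ik_y)\\-v_\perp(k_x\pm ik_y)&-v_2\kappa\end{pmatrix},\tag{14}
$$

$$
v_1=2(2u^2-1)\,t_x\sin k_*,\qquad v_2=2t_z\sin k_*,\qquad v_\perp=2\sqrt2\,u\,t_{xz}\sin(k_*/2).
$$

The upper signs refer to Result 3 and the lower signs to Result 2. The charge, given by the sign of the velocity determinant, is $\pm1$ at $\mathbf k_*$ and opposite at $-\mathbf k_*$. The two slopes along $z$ have opposite signs, so the cones are of type I.

To find the surface modes, consider the Hermitian matrix

$$
L(\mathbf k)=\mathcal H_{\rm BdG}(\mathbf k)-E_*\tau_z .
$$

Because the pair is ideal, $L$ is invertible on every slice $k_z\ne\pm k_*$. Its negative eigenspace therefore has a Chern number $C(k_z)$.

On the slice $k_z=0$ we have $\mathbf w=0$ and $b>E_*$. There $L$ is positive on a fixed subspace: the vectors with no $p_+$ particle amplitude (Result 3), or with no $p_\pm$ particle amplitudes (Result 2). The codimension of this subspace equals the number of negative eigenvalues. Projection onto the omitted amplitudes thus trivializes the negative eigenspace, and $C(0)=0$.

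Near a node, $L$ reduces to $\mathcal H_W-E_*$ up to a positive rescaling of the basis vectors. It follows that

$$
C(k_z)=0\quad(|k_z|<k_*),\qquad |C(k_z)|=1\quad(k_*<|k_z|\le\pi).\tag{15}
$$

We now use the bulk-edge theorem for gapped Hermitian lattice operators [14]; see Ref. [15] for its bosonic counterpart. It states that the net number of half-space eigenvalues crossing zero, as the edge momentum traverses its Brillouin zone, equals $C$ up to sign. This number is unchanged by perturbations that decay into the bulk.

A zero mode of $L$ is a BdG mode of energy $E_*$. Hence a surface parallel to $z$ carries such a mode for every $k_*<|k_z|\le\pi$. These modes form the arc across $k_z=\pi$. The conclusion includes the healing of the condensate at the surface, provided the surface remains periodic. No bulk mode is degenerate with the arc except at its two ends.

## V. Experimental implementation

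A real lattice has tunnelings beyond Eq. (1). The following version of Result 3 allows for them. Let $\xi(\mathbf k)$ be the $2\times2$ block of $\mathcal H_0$ on the A sites, let $\bar\xi=\frac12\mathrm{Tr}\,\xi$, and write $\epsilon=\delta+\epsilon_0(\mathbf k)$.

**Result 4.** *Take any real finite-range tunnelings with the symmetry of the lattice, such that*

1. *$\xi(\mathbf M)=0$ and $\xi(\mathbf k)\ge c|\mathbf k-\mathbf M|^2$ for some $c>0$;*
2. *$\bar\xi$ attains its maximum $W$, and $\epsilon_0$ its minimum $0$, only at $\mathbf Z$, and both extrema are nondegenerate;*
3. *$\partial w_x/\partial k_x\neq0$ at $\mathbf Z$;*
4. *$\bar\xi(\mathbf M+\mathbf q)=\sum_{\mathbf r}J_{\mathbf r}(1-\cos\mathbf q\cdot\mathbf r)$ with all $J_{\mathbf r}\ge0$.*

*For every sufficiently large $g$, there is an open interval of $\delta$, with upper end $g+\Omega(W)$, in which the conclusions of Results 1 and 3 hold, with other constants in (ii).*

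This matters because direct orbital overlap gives $t_1=t_\sigma>0$ but $t_2=-t_\pi<0$. Virtual tunneling through the lower-lying $s$ orbital of the B wells can restore the minimum at $\mathbf M$. Including that process at second order gives

$$
\xi=4\,\mathrm{diag}\big(t_\sigma c_x^2-t_\pi c_y^2,\ t_\sigma c_y^2-t_\pi c_x^2\big)+4t_xs_z^2+Jc_z^2\,\mathbf f\mathbf f^{\mathrm T},\tag{16}
$$

with $\mathbf f=(s_xc_y,c_xs_y)^{\mathrm T}$ and $J>0$. With $\epsilon$ and $\mathbf w$ as in Eq. (2), this model meets all four conditions when $t_\sigma>2t_\pi$ and $4t_\pi<J\le2t_x$ (Appendix C).

The required geometry is produced by a scalar potential made of standing waves along the axes and the face diagonals:

$$
V=-V_1C_xC_y-V_2C_z(C_x+C_y)+V_3(C_x+C_y)-V_4C_z,\qquad C_j=\cos2\pi r_j .\tag{17}
$$

In units of $4\pi^2$, the in-plane curvatures at A and B are $V_1+V_2\mp V_3$, and the vertical curvatures are $2V_2\pm V_4$. If these are positive and $V_3+V_4>|V_1-V_2|$, the lowest $p$ orbitals in the harmonic approximation are $p_{x,y}$ at A and $p_z$ at B. The well offset $2V_4-4V_3$ tunes $\delta$.

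We have not computed the band structure of Eq. (17). Such a calculation is needed to find depths that meet the conditions above and keep other orbitals far away on the scale of $g$.

The windows in the example correspond to a few percent in density, which calls for a box trap. Bogoliubov theory also requires small depletion. For Result 3, we estimate that this means $\rho\gg\sqrt{g/W}$. Bragg spectroscopy [16] at the energy $E_*$ should then find bulk response only at the two nodes.

## VI. Conclusion

We have shown that the $p$-orbital interaction can turn gapped, trivial bands into a Bogoliubov spectrum with a single ideal pair of Weyl points. At strong interaction, the quasiparticles at these points have no decay channel. The results concern the three-orbital model at zero temperature and use the Bogoliubov dispersions. They leave out thermal damping, quantum corrections to the dispersions, and collisions into lower orbitals. The parameter windows are sufficient conditions and have not been optimized.

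## Appendix A: Excitation bands away from the nodes

*Counting bands.* A positive definite matrix of the form (6) is diagonalized by a paraunitary congruence [17]. The same congruence takes $\mathcal H_{\rm BdG}-E\tau_z$ to $\mathrm{diag}(E_j-E,\,E_j+E)$. By Sylvester's law of inertia, the number of bands below $E>0$ equals the number of negative eigenvalues of $\mathcal H_{\rm BdG}-E\tau_z$. Moreover,

$$
D(E)\equiv\det(\mathcal H_{\rm BdG}-E\tau_z)=\prod_{j=1}^3(E_j^2-E^2).
$$

The counting rule has three consequences.

- Each $E_j$ is nondecreasing in $h$, the known monotonicity of symplectic eigenvalues [18].
- $E_1\le\Omega(\bar\xi)$, by restriction to the $p_+$ particle and hole.
- $E_3\ge g$, since for $E<g$ the matrix is positive on the span of the three holes and the $p_-$ particle.

At $\mathbf M$ the energies are $0$, $g$, and $b(\mathbf M)>E_*$, so Results 2 and 3(i) hold there directly. For other $\mathbf k$, monotonicity places $E_j$ between the two values obtained by replacing both $\xi_x$ and $\xi_y$ with the smaller or the larger of them. It thus suffices to treat $\xi_x=\xi_y=\xi$, where $\xi$ is either of the two original functions. By Eq. (5), these comparison matrices are positive definite.

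*The determinant.* Put $a=\xi+g$. The anomalous block has rank one, so

$$
D=\det(h-E)\det(h+E)\,[1-g^2G(E)G(-E)],\qquad G(E)=\boldsymbol\varphi^\dagger(h-E)^{-1}\boldsymbol\varphi .
$$

Rotating $\mathbf w$ onto the $x$ axis gives

$$
\det(h-E)=(a-E)[(a-E)(b-E)-w^2],\qquad G(E)\det(h-E)=(a-E)(b-E)-\tfrac12w^2 .
$$

With $F=a^2-E^2$, we obtain

$$
D=F(F-g^2)(b^2-E^2)-w^2\big[(ab+E^2)(2F-g^2)-w^2(F-\tfrac14g^2)\big].\tag{A1}
$$

From here on $E=E_*$.

*A geometric bound.* Define $Q=(\xi-\xi_*)(b-E_*)$. We claim that, for $\zeta_*<\zeta_0$ and $\mathbf k\ne\pm\mathbf k_*$,

$$
Q<0\qquad\text{or}\qquad 0\le12Q<w^2.\tag{A2}
$$

Let $R=s_x^2+s_y^2$. Then $\xi=W-4t_x\zeta-4tR$ for some $t$ between $t_1$ and $t_2$, and

$$
Q=-16t_xt_z\Big(\zeta-\zeta_*+\frac{t}{t_x}R\Big)\Big(\zeta-\zeta_*+\frac{t_3}{t_z}R\Big).
$$

If $Q\ge0$, then $\zeta_*-\zeta$ lies between $tR/t_x$ and $t_3R/t_z$. This implies

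$$
\zeta\le\zeta_*<\tfrac12,\qquad R\le\zeta_*/\nu<1,\qquad Q\le4t_xt_z\chi^2R^2 .
$$

Also $R>0$, because $R=0$ would force $\mathbf k=\pm\mathbf k_*$. Now

$$
w^2=64t_{xz}^2(1-\zeta)(R-2s_x^2s_y^2)\ge16t_{xz}^2R,
$$

while $12Q\le48t_xt_z\chi^2R\,\zeta_*/\nu<16t_{xz}^2R$. This proves Eq. (A2).

*Proof of Result 2.* Equation (10) gives $\Delta=W+g-4(t_x+t_z)\zeta_*>W\ge16t_{xz}^2/t_x$, so Result 1 applies. It also gives

$$
F=(\xi-\xi_*)(a+E_*)\le8t_x\zeta_*(W+g)<g^2/4 .
$$

Use $w^2<ab+E_*^2$, $\tfrac14g^2-F\le\frac12(g^2-2F)$, and $g^2-2F\ge\frac23(g^2-F)$ in Eq. (A1). This yields

$$
D\ge(g^2-F)\big[\tfrac13w^2(ab+E_*^2)-Q(a+E_*)(b+E_*)\big].
$$

If $Q<0$, the right side is positive. If $Q\ge0$, then $(a+E_*)(b+E_*)=2(ab+E_*^2)-Q$, and Eq. (A2) again makes it positive. Thus no band equals $E_*$, and zero or two bands lie below it. Since $F<g^2$ means $\Omega(\xi)<E_*$, the number is two.

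*Proof of Result 3(i).* Put $\theta_*=\theta(\mathbf q_*)$. Then $\cos^2\theta_*=4t_x\zeta_*/W$ and $E_*=E_0\sin\theta_*\sqrt{1+\xi_*/2g}$. The hypotheses give

$$
\begin{gathered}
E_0\le g/2,\qquad \cos\theta_*<\tfrac14,\qquad 0.968E_0<E_*<1.031E_0,\\
4t_z\zeta_*<E_0/32,\qquad \Delta>0.93E_0 .
\end{gathered}\tag{A3}
$$

The fourth bound follows by multiplying the last two entries of Eq. (12). Since $16t_{xz}^2/t_x\le E_0/10$, Result 1 applies.

From Eq. (A3), $E_*^2<g^2/3$, so $F>2g^2/3$ and $2F-g^2>F/2$. Also $E_*<1.1\,b$. Using $w^2\le\xi b$, the square bracket in Eq. (A1) is at least

$$
F\big(\tfrac12ab-\xi b\big)\ge\tfrac12F(g-W)\,b\ge\tfrac16F(g+W)(b+E_*).
$$

The first term of Eq. (A1) equals $FQ(\xi+\xi_*+2g)(b+E_*)$. Hence $D<0$ if $Q<0$. If $Q\ge0$, Eq. (A2) gives

$$
D\le F(g+W)(b+E_*)\big(2Q-\tfrac16w^2\big)<0 .
$$

Thus no band equals $E_*$, and one or three bands lie below it. Since $E_3\ge g>E_*$, the number is one.

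*The example.* Replacing the hybridization by $w$ times the identity increases $h$. With $w\le8t_{xz}$, monotonicity gives

$$
E_2\le\max\{\Omega(W+8t_{xz}),\ \Delta+8t_3+4t_z+8t_{xz}\}.
$$

In the example with $g=96$ this is below $78$, whereas $E_3\ge96$.

## Appendix B: Absence of decay

*A distance on the Brillouin zone.* Map $\mathbf q$ to the unit vector with components $\sqrt{\lambda_j}\,e^{iq_j}$, where $\lambda_x=\lambda_y=2(t_1+t_2)/W$ and $\lambda_z=4t_x/W$. This is an embedding of Schoenberg's type [19]. The angle between the images of $\mathbf q$ and $\mathbf q'$ in $\mathbb R^6$ is $2\theta(\mathbf q-\mathbf q')$. Therefore

$$
\theta(\mathbf q+\mathbf q')\le\theta(\mathbf q)+\theta(\mathbf q').
$$

Set $v_a=0.875E_0$, $v_b=0.86E_0$, and $\theta_0=0.6$. By Eq. (A3),

$$
v_b<v_a,\qquad E_*<2v_a\theta_0,\qquad E_*<v_b\theta_* .\tag{B1}
$$

We show below that, for all $\mathbf q$,

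$$
E_1(\mathbf q)\ge v_a\min\{\theta(\mathbf q),\theta_0\},\tag{B2}
$$

$$
E_1(\mathbf q)\ge E_*-v_b\,\theta(\mathbf q-\mathbf q_*).\tag{B3}
$$

*Proof of Result 3(ii).* Let $\mathbf q_1$ be the momentum of the most energetic quasiparticle. Every other one has energy at most $E_{\rm tot}/2<v_a\theta_0$. By Eq. (B2), its energy is then at least $v_a\theta(\mathbf q_i)$. The triangle inequality gives

$$
\theta(\mathbf q_1-\mathbf q_*)\le\theta(\mathbf p)+S/v_a .
$$

Applying Eq. (B3) to $\mathbf q_1$, we find

$$
E_{\rm tot}\ge E_*-v_b\theta(\mathbf p)+(1-v_b/v_a)S .
$$

Since $1-v_b/v_a>1/60$, Eq. (13) follows. Inversion symmetry covers the other node.

*A criterion for $E_1\ge E$.* Put $a_E=\sqrt{g^2+E^2}$. On the $p_+$ particle and hole, subtract from $\mathcal H_{\rm BdG}-E\tau_z$ the positive semidefinite matrix

$$
\begin{pmatrix}a_E-E&g\\g&a_E+E\end{pmatrix}.
$$

The remainder is block diagonal. Its particle block is $K=h-E-(a_E-E)\boldsymbol\varphi\boldsymbol\varphi^\dagger$, and its hole block is at least $K^*$. Hence $K\ge0$ implies $E_1\ge E$.

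In the basis $(p_+,p_-,p_z)$, the diagonal entries of $K$ are

$$
d_+=\bar\xi-\Omega^{-1}(E),\qquad d_-=\bar\xi+g-E,\qquad d_z=b-E,
$$

where $\Omega^{-1}(E)=a_E-g\le W(E/E_0)^2$. The off-diagonal entries have moduli $\eta=|\boldsymbol\varphi^\dagger h\boldsymbol\varphi^*|=\frac12|\xi_x-\xi_y|$, $w/\sqrt2$, and $w/\sqrt2$.

A traceless Hermitian $3\times3$ matrix $O$ obeys $\|O\|^2\le\frac23\mathrm{Tr}\,O^2$. We apply this to the off-diagonal part of $K$ after scaling its diagonal to one. It shows that $K\ge0$ whenever the $d$'s are positive and

$$
\Sigma\equiv\frac{\eta^2}{d_+d_-}+\frac{w^2}{2d_+d_z}+\frac{w^2}{2d_-d_z}\le\frac34 .\tag{B4}
$$

*Proof of Eq. (B2).* Take $\mathbf q\ne0$ and $E=v_a\min\{\theta,\theta_0\}\le0.525E_0$.

For $\theta\le0.6$, we have $\sin\theta\ge0.941\,\theta$, so $d_+\ge0.135\,\bar\xi$, and also $\bar\xi<0.319W$. For $\theta\ge0.6$, we have $d_+/W\ge y-0.2757$, where $y=\bar\xi/W\in[0.3188,1]$. The concave function $y-0.2757-0.4y^2$ is positive at both ends of that interval. Both cases give the first of the bounds

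$$
d_+\ge0.4\,\bar\xi^{\,2}/W,\qquad d_-\ge5.9W,\qquad d_z\ge0.4E_0,
$$

and the other two follow from Eq. (A3).

Next, $\eta\le\bar\xi\le W$. The inequality $w^2\le64t_{xz}^2s_z^2(c_x^2+c_y^2)$ and the arithmetic-geometric mean inequality give

$$
\frac{w^2}{2}\le\frac{t_{xz}^2\,\bar\xi^{\,2}}{t_x(t_1+t_2)}\le\frac{6t_{xz}^2}{\bar t}\,\frac{\bar\xi^{\,2}}{W}\le\frac{3E_0}{80}\,\frac{\bar\xi^{\,2}}{W}.
$$

Thus $\Sigma\le0.424+0.235+0.016<3/4$.

*Proof of Eq. (B3).* Put $\theta'=\theta(\mathbf q-\mathbf q_*)$ and $E=E_*-v_b\theta'$. If $E<E_*/2$, the claim follows from Eqs. (B1) and (B2), together with $\theta(\mathbf q)\ge\theta_*-\theta'$. It remains to treat $E_*/2\le E<E_*$, where $0<\theta'<0.6$.

Since $\theta(\mathbf q)\ge\theta_*-\theta'$ and $\pi-2\theta_*<0.506$,

$$
\xi_*-\bar\xi\le W\sin\theta'\,\sin(\pi-2\theta_*+\theta')\le0.894\,W\theta' .
$$

Using $E_*+E\ge\frac32E_*$ and $2(g+W)\le\frac98E_0^2/W$, we also have

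$$
\xi_*-\Omega^{-1}(E)\ge\frac{E_*^2-E^2}{2(g+W)}\ge1.109\,W\theta' .\tag{B5}
$$

Therefore $d_+\ge0.21\,W\theta'$. Equation (A3) gives $d_-\ge g-E_*>3.8W$.

For $d_z$, note that

$$
\zeta_*-\zeta\le2\sqrt{\zeta_*}\,\Big|\sin\frac{k_z-k_*}{2}\Big|\le\sqrt{\frac{\zeta_*W}{t_x}}\;\theta' .
$$

The last entry of Eq. (12) then gives $b-E_*\ge-E_0\theta'/4$, so $d_z\ge0.6E_0\theta'$.

Finally, $2(t_1+t_2)R\le W\theta'^2$. This implies $\eta\le W\theta'^2$ and $w^2/2\le32t_{xz}^2R\le E_0W\theta'^2/20$. Thus $\Sigma\le0.271+0.397+0.014<3/4$.

## Appendix C: General tunnelings

We prove Result 4. Symmetry makes $\mathcal H_0$ real and even in $\mathbf k$. It also makes $\mathbf w$ and $\eta$ vanish on both fourfold axes. Below, $c$ and $C$ denote positive constants.

*Ground state.* We have $w^2\le C|\mathbf k-\mathbf M|^2$, while $\Delta$ is close to $\Omega(W)$ and hence large. Condition 1 then gives $\mathcal A\ge0$ with the same kernel as before, and Eq. (4) applies.

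*Ideal pair.* Start at the threshold $\Delta=E_*=\Omega(W)$, with $\mathbf k\ne\mathbf Z$. The matrix $L$ has a negative direction, because $\Omega(\bar\xi)<E_*$.

For large $g$, $L$ is positive on the hyperplane with no $p_+$ particle amplitude. Indeed, the hole block is positive, and

$$
(\bar\xi+g-E_*)\,\epsilon_0>w^2/2,
$$

because $\epsilon_0\ge c|\mathbf k-\mathbf Z|^2$ and $w^2\le C|\mathbf k-\mathbf Z|^2$. Thus $E_1<E_*<E_2$. Fix such a $g$. By compactness, these inequalities persist outside any fixed ball around $\mathbf Z$ when $\delta$ is lowered slightly and $E_*$ follows the crossing on the axis.

At threshold, $L(\mathbf Z)$ has a kernel spanned by $\psi_1$ and $\psi_2$ and is positive on its complement. In a small ball, let $\Lambda$ be the $2\times2$ Schur complement of $L$ onto this kernel. It has the same numbers of negative and zero eigenvalues as $L$.

On the axis $\Lambda$ is diagonal, and its entries have the signs of $\Omega(\bar\xi)-E_*$ and $b-E_*$. By condition 2, these signs are opposite except at the two crossings. The twofold rotation about $z$ makes the diagonal entries even in $\mathbf k_\perp=(k_x,k_y)$. Condition 3 and the lattice symmetry give $|\Lambda_{12}|\ge c|\mathbf k_\perp|$.

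The diagonal entries are uniformly small in a small enough ball, so there

$$
\det\Lambda\le(\Lambda_{11}\Lambda_{22})\big|_{\mathbf k_\perp=0}-\tfrac12c^2|\mathbf k_\perp|^2 .
$$

This is negative except at the crossings, which proves (i). The linearization at the crossings has the form (14).

*Absence of decay.* Put $W'=2\sum J_{\mathbf r}$ and $E_0'=\sqrt{2gW'}$, and redefine $\theta$ by $\bar\xi=W'\sin^2\theta$. By condition 4, the unit vectors with components $\sqrt{2J_{\mathbf r}/W'}\,e^{i\mathbf q\cdot\mathbf r}$ again give the triangle inequality. By condition 1, $\theta(\mathbf q)\ge c|\mathbf q|$.

Let $\theta_Z$ be the value of $\theta$ at $\mathbf Z$. Choose $\theta_0<\theta_Z$ with $2\sin\theta_0>\sin\theta_Z$. Then choose constants with

$$
\frac{\sin\theta_Z}{\theta_Z}<\kappa_b<\kappa_a<\frac{\sin\theta_0}{\theta_0},\qquad 2\kappa_a\theta_0>\sin\theta_Z,
$$

and set $v_{a,b}=\kappa_{a,b}E_0'$. For large $g$ and $\delta$ near threshold, both $E_*/E_0'$ and $\Delta/E_0'$ approach $\sin\theta_Z$, so Eq. (B1) holds. The constants below are independent of $g$.

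In the proof of Eq. (B2), we now have $d_+\ge c\bar\xi$, $d_-,d_z\ge cE_0'$, and $\eta^2,w^2\le C\bar\xi$.

In the proof of Eq. (B3), concavity of the sine gives $\sin\theta(\mathbf q)\ge\sin\theta_*-\sigma\theta'$, where $\sigma=\sin\theta_*/\theta_*$. The first inequality of Eq. (B5) then yields

$$
\frac{d_+}{W'\theta'}\ge\frac{g}{g+W}\,\kappa_b(2\sin\theta_*-\kappa_b\theta')-\sigma(2\sin\theta_*-\sigma\theta')\ge c .
$$

The last step holds for large $g$, because $\kappa_b-\sigma\ge c$ and $\kappa_b\theta'\le E_*/2E_0'$. Moreover, $d_z\ge(v_b-C)\theta'$, $d_-\ge cg$, and $\eta^2,w^2\le C\theta'^2$.

In both cases $\Sigma=O(1/E_0')$, so Eq. (B4) holds for large $g$. The proof of (ii) in Appendix B then applies unchanged.

*The model (16).* For a real unit vector $(\alpha,\beta)$, define

$$
P=c_x^2\alpha^2+c_y^2\beta^2,\qquad N=c_y^2\alpha^2+c_x^2\beta^2,\qquad Y=(f_x\alpha+f_y\beta)^2 .
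$$

Expanding $Y$ shows that $N\le Y+2P$. Since $|\mathbf f|\le1$ and $J\le2t_x$, the quadratic form of $\xi$ is at least

$$
2t_xs_z^2+(4t_\sigma-8t_\pi)P+(J-4t_\pi)Y .
$$

Together with $c_x^2+c_y^2=P+N\le3P+Y$, this gives condition 1.

Condition 2 follows from $W-\bar\xi=2(t_\sigma-t_\pi)R+(4t_x-\frac12J|\mathbf f|^2)c_z^2$. Condition 3 follows from Eq. (2). For condition 4, the contribution of $J$ to $\bar\xi$ is

$$
\tfrac18J\big[(1-\cos q_x\cos q_y)+(1-\cos q_x\cos q_y\cos q_z)-(1-\cos q_z)\big].
$$

The first two terms have the required form, and the third is outweighed by $2t_x(1-\cos q_z)$.

## Appendix D: Coplanar sublattices

Place the B sites in the A planes, as in Ref. [10]. Allow any real tunnelings with the symmetry of that lattice, and take a stable $p_+$ condensate at $\mathbf M$ on the A sites. Suppose that bands $j$ and $j+1$ touch only at Weyl points. We show that the number of these points is a multiple of four.

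The spectrum is symmetric under fourfold rotation and under $k_z\to-k_z$. The reflection reverses the charge, so no Weyl point lies on the planes $k_z=0,\pi$. Points off the two fourfold axes therefore occur in groups of four or eight.

On those planes, and on both axes, the $p_z$ branch $b$ decouples from the other two branches $\omega_1\le\omega_2$. The difference $b-\omega_j$ cannot vanish on either plane, since a zero would be a touching of bands $j$ and $j+1$. On each plane it thus has the same sign at both axes.

By Eq. (7), $\omega_1<\omega_2$ on the axes, so the Weyl points there are exactly the sign changes of $b-\omega_j$. Their numbers in $0<k_z<\pi$ have the same parity on the two axes. The sum of these numbers is even, and the reflection doubles it.

## References

[1] N. P. Armitage, E. J. Mele, and A. Vishwanath, Rev. Mod. Phys. **90**, 015001 (2018).

[2] H. B. Nielsen and M. Ninomiya, Nucl. Phys. B **193**, 173 (1981).

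[3] Z.-Y. Wang *et al.*, Science **372**, 271 (2021).

[4] Y.-H. Wang and X.-C. Zhou, arXiv:2611.04015.

[5] F.-Y. Li *et al.*, Nat. Commun. **7**, 12691 (2016); A. Mook, J. Henk, and I. Mertig, Phys. Rev. Lett. **117**, 157204 (2016).

[6] Y.-J. Wu, W.-Y. Zhou, and S.-P. Kou, Phys. Rev. A **95**, 023620 (2017).

[7] W. V. Liu and C. Wu, Phys. Rev. A **74**, 013607 (2006).

[8] Z.-F. Xu, L. You, A. Hemmerich, and W. V. Liu, Phys. Rev. Lett. **117**, 085301 (2016); M. Di Liberto, A. Hemmerich, and C. Morais Smith, *ibid.* **117**, 163001 (2016).

[9] X.-Q. Wang *et al.*, Nature **596**, 227 (2021).

[10] G.-Q. Luo, G.-H. Huang, and Z.-F. Xu, arXiv:2303.00210.

[11] M. E. Zhitomirsky and A. L. Chernyshev, Rev. Mod. Phys. **85**, 219 (2013); A. L. Chernyshev and P. A. Maksimov, Phys. Rev. Lett. **117**, 187203 (2016).

[12] S. Tsuchiya and A. Griffin, arXiv:cond-mat/0311321; arXiv:cond-mat/0506016.

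[13] K.-Y. Yang, Y.-M. Lu, and Y. Ran, Phys. Rev. B **84**, 075129 (2011).

[14] Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993); J. Kellendonk, T. Richter, and H. Schulz-Baldes, Rev. Math. Phys. **14**, 87 (2002); G. M. Graf and M. Porta, Commun. Math. Phys. **324**, 851 (2013).

[15] V. Peano and H. Schulz-Baldes, J. Math. Phys. **59**, 031901 (2018).

[16] P. T. Ernst *et al.*, Nat. Phys. **6**, 56 (2010).

[17] J. H. P. Colpa, Physica A **93**, 327 (1978).

[18] R. Bhatia and T. Jain, J. Math. Phys. **56**, 112201 (2015).

[19] I. J. Schoenberg, Trans. Am. Math. Soc. **44**, 522 (1938).
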